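\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\N{\mathbb N}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\qed}{\hfill$\Box$\vspace{.1in}}

\begin{document}
\title{Meromorphic functions sharing two values\\ with their derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complete list is given of the meromorphic functions $f$ in $\C$ which share two finite
values with $f'$, ignoring multiplicities. If neither value is $0$ then $f'=f$. If one value
is $0$ then, up to translation, there are exactly two further functions.
\end{abstract}

\section{Introduction}

Let $f$ be a non-constant meromorphic function in the plane, and let $a \in \C$. Then $f$ and
$f'$ are said to \textit{share} the value $a$ on a set $E$ if
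\begin{equation}
\label{share}
f(z) = a \quad \Longleftrightarrow \quad f'(z) = a \qquad (z \in E),
\end{equation}
where $E = \C$ unless otherwise stated. Multiplicities are ignored in (\ref{share}); if they
also agree then $a$ is shared CM. The aim of this paper is to find every $f$ which shares two
finite values with $f'$, with no assumption on growth, poles or multiplicities.

The subject began with the theorem of Rubel and Yang \cite{RY} that an entire function sharing
two finite values CM with its derivative satisfies $f'=f$. This was extended in three
directions by Mues and Steinmetz and by Gundersen.

\begin{thm}[\cite{Gu1,Gu2,MS1,MS2}]
\label{thmA}
Let $f$ be non-constant and meromorphic in the plane. Then $f' \equiv f$ in each of the
following cases: \\
(a) $f$ is entire and shares two finite values with $f'$; \\
(b) $f$ shares three finite values with $f'$; \\
(c) $f$ shares two finite values CM with $f'$.
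\end{thm}

Analogues of (a), (b) and (c) for higher derivatives were obtained in \cite{LY}, \cite{FS} and
\cite{FW} respectively; see also \cite{YY}. For entire functions and a single value shared CM,
a proof of Br\"uck's conjecture has recently been announced in \cite{ZZYL}.

Theorem \ref{thmA} leaves open the case of a function with poles which shares two values with
its derivative, ignoring multiplicities. Here an example of Gundersen \cite{Gu1} shows that
$f' \equiv f$ may fail if one of the values is $0$, and Zhang characterised this example as follows.

\begin{thm}[\cite{Zh}]
\label{thmB}
If a non-constant meromorphic function $f$ in the plane shares $0$ CM with $f'$, and also shares a
value $a \in \C \setminus \{ 0 \}$ with $f'$, then either $f' \equiv f$ or $f(z) = 2a/(1-ce^{-2z})$ for
some $c \neq 0$.
\end{thm}

There are also results which restrict the frequency of the poles \cite{Li}. To the author's
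knowledge, however, it has remained unknown whether a function with $f' \not\equiv f$ can share two
non-zero values with $f'$, and which exceptions can occur when one value is $0$. Both questions
are answered here.

\begin{thm}
\label{thm1}
Let $a, b \in \C$ be distinct, with $a \neq 0$, and let $f$ be non-constant and meromorphic in
the plane. Then $f$ and $f'$ share $a$ and $b$ if and only if one of the following holds, for
some $z_0 \in \C$. \\
(i) $f(z) = e^{z-z_0}$. \\
(ii) $b=0$ and
\begin{equation}
\label{form2}
f(z) = a \left( 1 + \tanh (z-z_0) \right) .
\end{equation}
(iii) $b=0$ and
\begin{equation}
\label{form3}
f(z) = a \left( \frac12 + \frac{\sqrt5}2 \tanh \frac{\sqrt5 \, (z-z_0)}4 \right)^2 .
\end{equation}
If $f$ is transcendental then one of (i), (ii) and (iii) still holds when $a$ and $b$ are only
assumed to be shared on $|z| > r_1$, for some $r_1 > 0$.
\end{thm}

Theorems \ref{thmA} and \ref{thmB} are special cases of Theorem \ref{thm1}. The theorem also
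determines all $f$ such that $f = a_j \Leftrightarrow f' = b_j$ for $j=1,2$, where
$a_1 \neq a_2$ and $b_1 \neq b_2$: it suffices to write $b_j = \alpha (a_j + \beta)$ and consider
$f(z/\alpha) + \beta$. Example III in Section \ref{exa} shows that three of the four implications
in the hypotheses need not suffice. The corresponding problem for $f^{(k)}$ with $k \geq 2$ is not
treated.

Part of the proof resembles Langley's classification \cite{La} of the zero-free
meromorphic functions $f$ for which a linear differential polynomial $L[f]$ of order $k$ is also
zero-free. That work uses Frank's function $g$ \cite{Fr}, defined by $g^k = f/L[f]$, which
vanishes at each pole of $f$ with a derivative depending only on the multiplicity. Its key idea is
that an auxiliary function of restricted growth, whose values at these points are dictated by
integers, is very rigid. In consequence the multiplicities obey a fixed law, and the problem
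reduces to a differential equation of low order (see \cite[Sections 5, 6 and 8]{La}). A similar
rigidity appears below for the first order analogues $(f-a)/(f'-a)$ and $(f-b)/(f'-b)$ of $g$, and
leads to a Riccati equation.

The obstacle in the present problem is to restrict the growth of the auxiliary functions, which
are large wherever $f$ is close to a non-zero shared value $a$. This is overcome in Proposition
\ref{mainprop}, by observing that the zeros of the derivative of $z - (f(z)-a)/a$ are fixed points
of this map. The use of iteration, together with the finiteness of the set of asymptotic
values, goes back to Bergweiler and Eremenko \cite{BE}, who applied Fatou's theorem on parabolic
fixed points. No such fixed point need exist here, and Fatou's theorem is replaced by a
statement about finitely many iterates (Lemma \ref{lemflow}).

\section{Examples}\label{exa}

The first two examples give the ``if'' part of Theorem \ref{thm1}, and it suffices to take $a=1$
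and $z_0=0$. No novelty is claimed for them: the first is Gundersen's, and the second has also
appeared in the literature, where the author believes it to be due to Zhang.

\subsection{Example I}

The function $f(z) = 1 + \tanh z$ omits $0$ and $2$, and satisfies
$$
f' = f(2-f), \quad f'-1 = -(f-1)^2 .
$$
Hence $f$ and $f'$ share $0$ and $1$.

\subsection{Example II}

Let $y(z) = 1/2 + (\sqrt5/2) \tanh (\sqrt5 \, z/4)$ and $f = y^2$. Then $2y' = 1+y-y^2$ has no
zeros, and
$$
f' = y(1+y-y^2), \quad f'-1 = -(y-1)^2(y+1), \quad f-1 = (y-1)(y+1).
$$
Again $f$ and $f'$ share $0$ and $1$, but this time neither value is shared CM.

\subsection{Example III}

Let $a$ and $b$ be distinct and non-zero, and let $f$ be a non-constant solution of
$$
f' = a - \frac{(f-a)^2}{a-b} .
$$
Then $f$ is meromorphic in the plane and shares $a$ with $f'$, while $f=b$ implies $f'=b$. However,
$f'=b$ also at the infinitely many points where $f = 2a-b$.

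\section{Preliminaries}

The notation of Nevanlinna theory is that of \cite{Hay}, and $D(w,\rho)$ is the open disc of
centre $w$ and radius $\rho$. Iterates of a meromorphic function $G$ are written $G^j$, an orbit
being stopped if it reaches $\infty$. A \textit{singular value} of $G$ will mean a finite critical
or asymptotic value.

\begin{lem}[\cite{PZ}]
\label{lemPZ}
Let $a, b \in \C$ be distinct. The meromorphic functions on $D(0,1)$ which share $a$ and $b$ with
their derivatives there form a normal family.
\end{lem}

For a function of finite order, each indirect singularity of the inverse is a limit of critical
values \cite[Theorem 1]{BE}, while the direct singularities are finite in number by the
Denjoy--Carleman--Ahlfors theorem. This has the following consequence.

\begin{lem}[\cite{BE}]
\label{lemBE}
Let $G$ be transcendental and meromorphic of finite order in the plane, and assume that each
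bounded set contains $G(z)$ for only finitely many zeros $z$ of $G'$. Then $G$ has finitely many
asymptotic values.
\end{lem}

\begin{lem}
\label{lembranch}
Let $G$ be non-constant and meromorphic in the plane, let $J \in \N$, and let $\Delta \subseteq \C$
be a simply connected domain. Assume that $G^j(s) \notin \Delta$ for every singular value $s$ and
$0 \leq j < J$. If $G^J(\zeta) \in \Delta$ then there exists a univalent analytic function
$\psi : \Delta \to \C$ such that $G^J \circ \psi$ is the identity and $\psi(G^J(\zeta)) = \zeta$.
\end{lem}
\textit{Proof.} The case $J=1$ is standard \cite[Chapter XI]{Nev}. If $J > 1$, induction gives such a
function $\psi_1$ for $G^{J-1}$ and the point $G(\zeta)$. The domain $\psi_1(\Delta)$ is simply
connected, and contains no singular value $s$ because $G^{J-1}(s) \notin \Delta$. Now apply the case
$J=1$ to $\psi_1(\Delta)$.
\qed

The last lemma is Fatou's theorem, and will be needed only for rational $f$.

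\begin{lem}[{\cite[Section 10]{Mil}}]
\label{lemFatou}
If a rational function of degree at least $2$ has a fixed point $p$ with multiplier $1$, then it
has a critical point whose iterates tend to $p$ but never equal $p$.
\end{lem}

\section{Beginning the proof of Theorem \ref{thm1}: the auxiliary functions}\label{begin}

Rational functions are dealt with in Section \ref{rational}. Throughout Sections \ref{begin} to
\ref{zero} assume that $f$ is transcendental and shares $a$ and $b$ with $f'$ on $|z| > r_1$, and that
$f' \not\equiv f$, since otherwise (i) holds.

Applying Lemma \ref{lemPZ} and Marty's criterion to the functions $f(w+z)$ with $|w| > r_1+1$ shows
that the spherical derivative $f^\# = |f'|/(1+|f|^2)$ is bounded in the plane. Hence
$T(r,f) = O(r^2)$. Every function $h \not\equiv 0$ formed rationally from $f$, its derivatives and $z$
therefore has finite order and satisfies $m(r,h'/h) = O(\log r)$. This will be used without further
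comment.

The following estimate is proved in Section \ref{main}.

\begin{prop}
\label{mainprop}
Let $F$ be transcendental and meromorphic in the plane, with bounded spherical derivative, and
assume that
\begin{equation}
\label{Fshare}
F(z) = 0 \quad \Longleftrightarrow \quad F'(z) = 1 \qquad (|z| > r_1).
\end{equation}
Then there exists $N > 0$ such that $|F(z)| + |F'(z)| \geq |z|^{-N}$ for all large $z$, and
$m(r,1/F) = O(\log r)$.
\end{prop}

If $c \in \{ a, b \}$ is non-zero then Proposition \ref{mainprop} applies to $F = (f-c)/c$, and gives
\begin{equation}
\label{nodef}
m \left( r, \frac1{f-c} \right) = O( \log r ) .
\end{equation}
Note also that the $c$-points of $f$ in $|z| > r_1$ are simple, since $f' = c \neq 0$ there.

For each $c \in \{ a, b \}$ write
\begin{equation}
\label{gdef}
g_c = \frac{f-c}{f'-c} .
\end{equation}
At a pole of $f$ of multiplicity $m$, the Laurent series of $f$ yields
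\begin{equation}
\label{gpole}
g_c = 0, \quad g_c' = - \frac1m .
\end{equation}
The residues of $1/g_a$ and $1/g_b$ at such a point thus cancel in the function
\begin{equation}
\label{phidef}
\phi = \frac1{a-b} \left( \frac1{g_a} - \frac1{g_b} \right) = \frac{f'-f}{(f-a)(f-b)} \not\equiv 0 ,
\end{equation}
which is of a type familiar from the proofs of Theorem \ref{thmA}.

\section{The case of two non-zero values}\label{nonzero}

Assume in this section that $b \neq 0$; this will lead to a contradiction.

\begin{lem}
\label{lemphi}
The function $\phi$ is rational, and $m(r,1/g_a) + m(r,1/g_b) = O( \log r)$.
\end{lem}
\textit{Proof.} Let $c \in \{ a, b \}$. Since
$$
\frac1{g_c} = \frac{f'}{f-c} - \frac{c}{f-c} ,
$$
the second assertion follows from (\ref{nodef}), and gives $m(r,\phi) = O(\log r)$. Each $c$-point of $f$ in
$|z| > r_1$ is simple and is a zero of $f'-c$, so that the only poles of $1/g_c$ there are poles of $f$. At
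these points $\phi$ is analytic, by (\ref{gpole}) and (\ref{phidef}). Hence $\phi$ has finitely many poles and
$T(r,\phi) = O(\log r)$.
\qed

\begin{lem}
\label{lemalt}
Either $\phi' \equiv a \phi^2$ or $\phi \equiv 1/(b-a)$.
\end{lem}
\textit{Proof.} Set $u = 1/g_a$. Then (\ref{phidef}) delivers
\begin{equation}
\label{udef}
u = 1 + \phi \, (f-b), \quad f' = a + u(f-a), \quad \phi \, (f-a) = u - 1 - (a-b) \phi .
\end{equation}
In particular $u$ is transcendental, by Lemma \ref{lemphi}. Differentiating the first equation of
(\ref{udef}) and substituting from all three gives
$$
u' = \frac{\phi'}{\phi} (u-1) + a \phi + u \left( u - 1 - (a-b) \phi \right) = u^2 + B_1 u + B_0,
\quad B_0 = a \phi - \frac{\phi'}{\phi} ,
$$
where $B_1$ and $B_0$ are rational. Assume that $\phi' \not\equiv a \phi^2$, so that $B_0 \not\equiv 0$. Then
$$
\frac{B_0}u = \frac{u'}u - u - B_1
$$
and Lemma \ref{lemphi} imply that $m(r,1/u) = O(\log r)$. Therefore $u$ has infinitely many zeros. These are not
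poles of $f$, by (\ref{gpole}), and so at each of them $f'=a$, by (\ref{udef}). If such a zero has large
modulus then $f=a$ there as well, and the first equation of (\ref{udef}) becomes $1 + (a-b)\phi = 0$.
Because $\phi$ is rational, this must hold identically.
\qed

Interchanging $a$ and $b$ leaves $\phi$ unchanged, and shows that either $\phi' \equiv b \phi^2$ or
$\phi \equiv 1/(a-b)$. If $\phi$ is constant then, since $ab\phi \neq 0$, it must equal both $1/(b-a)$ and
$1/(a-b)$, which is impossible. If $\phi$ is non-constant then $a \phi^2 \equiv \phi' \equiv b \phi^2$,
which is also impossible. Thus the case $b \neq 0$ cannot occur.

\section{The case where one value is zero}\label{zero}

Assume now that $b=0$. After dividing $f$ by $a$, it may also be assumed that $a=1$. Write
\begin{equation}
\label{etadef}
g = g_0 = \frac{f}{f'} \not\equiv 1, \quad \eta = \frac{g'}{g-1} - \frac1{f-1} .
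\end{equation}
By (\ref{gpole}), the value of $\eta$ at a pole of $f$ depends only on the multiplicity:
\begin{equation}
\label{etapole}
\eta = \frac1m \quad \hbox{at each pole of $f$ of multiplicity $m$.}
\end{equation}
Let $N_1(r)$, $N_2(r)$ and $N_3(r)$ be the integrated counting functions of the distinct poles of $f$ having
multiplicity $1$, $2$ and at least $3$ respectively.

\begin{lem}
\label{lemeta}
The function $\eta$ satisfies
\begin{equation}
\label{etaest}
2 \, T(r,\eta) + N_3(r) + m(r,f) \leq N_1(r) + O( \log r ).
\end{equation}
\end{lem}
\textit{Proof.} First, (\ref{nodef}) with $c=1$ gives $m(r,\eta) = O(\log r)$. In $|z| > r_1$ the function $g$ has no
poles, since every zero of $f'$ there is a zero of $f$. Moreover, each $1$-point of $f$ in $|z| > r_1$ is a zero of
$g-1$, and is a simple pole of $1/(f-1)$ with residue $1$. Hence the poles of $\eta$ in $|z| > r_1$ are simple
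and lie among the zeros of $g-1$, and a simple zero of $g-1$ at which $f=1$ is not a pole of $\eta$.
Using (\ref{nodef}) again, it follows that
\begin{eqnarray*}
T(r,\eta) &\leq& N \left( r, \frac1{g-1} \right) - N \left( r, \frac1{f-1} \right) + O(\log r) \\
&\leq& T(r,f'/f) - T(r,f) + O(\log r) \\
&\leq& \overline N(r,f) + \overline N(r,1/f) - T(r,f) + O(\log r).
\end{eqnarray*}
All zeros of $f$ in $|z| > r_1$ are multiple, so that $2 \overline N(r,1/f) \leq T(r,f) + O(\log r)$ and
$$
2 \, T(r,\eta) \leq 2 \left( N_1(r) + N_2(r) + N_3(r) \right) - T(r,f) + O(\log r).
$$
Since $T(r,f) \geq N_1(r) + 2N_2(r) + 3N_3(r) + m(r,f)$ for $r \geq 1$, this proves (\ref{etaest}).
\qed

\begin{lem}
\label{lemconst}
Either $\eta \equiv 1$ or $\eta \equiv 1/2$.
\end{lem}
\textit{Proof.} Assume that $\eta \not\equiv 1$. Then (\ref{etapole}) and the first fundamental theorem give
$N_1(r) \leq T(r,\eta) + O(1)$. Combining this with (\ref{etaest}) shows that each of $T(r,\eta)$, $N_1(r)$,
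$N_3(r)$ and $m(r,f)$ is $O(\log r)$. Thus $\eta$ is rational, and $f$ has finitely many poles of multiplicity
other than $2$. Because $f$ is transcendental and $m(r,f) = O(\log r)$, there must be infinitely many double
poles, and (\ref{etapole}) forces $\eta \equiv 1/2$.
\qed

It remains to integrate. By (\ref{phidef}) and (\ref{etadef}),
$$
\phi = \frac{f'-f}{f(f-1)} = \frac{1-g}{g(f-1)} ,
$$
and so, since $f' = f/g$,
$$
\frac{\phi'}{\phi} = \frac{g'}{g(g-1)} - \frac{f'}{f-1}
= \frac1g \left( \frac{g'}{g-1} - \frac{f}{f-1} \right) = (\eta - 1) \frac{f'}f .
$$
If $\eta \equiv 1$ then $\phi = -C$ for some constant $C \neq 0$; in this case set $m=1$ and $y=f$.
If $\eta \equiv 1/2$ then $\phi^2 f = C^2$ for some constant $C \neq 0$; in this case set $m=2$ and $y = -C/\phi$.
In both cases $y$ is transcendental and meromorphic in the plane, with $f = y^m$ and $\phi f = -Cy$. Therefore
\begin{equation}
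\label{final}
f' = f - Cy(f-1), \quad f'-1 = (f-1)(1-Cy),
\end{equation}
and $y$ solves the Riccati equation $y' = P(y)$, where
$$
P(y) = y(1+C-Cy) \quad (m=1), \qquad P(y) = \frac{C + y - Cy^2}2 \quad (m=2).
$$
Since $y$ is transcendental, the quadratic $P$ has distinct roots, and $y$ is a M\"obius transformation of an
exponential $e^{\lambda z}$, taking every value apart from these roots infinitely often. Now $P(1/C)$ equals $1$ if $m=1$, and
$C/2$ if $m=2$. Hence $y = 1/C$ at points of arbitrarily large modulus. At these points $f'=1$ by (\ref{final}),
and so $f=1$, which gives $C^m=1$.

If $m=1$ then $f' = f(2-f)$, and (\ref{form2}) follows. If $m=2$ then, after changing the signs of $y$ and $C$ if
necessary, $2y' = 1+y-y^2$, and (\ref{form3}) follows. This proves Theorem \ref{thm1} for transcendental $f$,
subject to Proposition \ref{mainprop}.

\section{The main step}\label{main}

Let $F$ be as in Proposition \ref{mainprop}. Then $F$ has finite order, and so has
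$$
G(z) = z - F(z).
$$
Every zero of $F$ is a fixed point of $G$. By (\ref{Fshare}), all but finitely many zeros of $G'$ are zeros of $F$.
Hence Lemma \ref{lemBE} applies, and there is an integer $q \geq 0$ such that
\begin{equation}
\label{qdef}
\hbox{at most $q$ singular values of $G$ are not zeros of $F$.}
\end{equation}

The next lemma shows that $F$ cannot resemble a very small exponential. If it did, the iterates of $G$ would
approximate a flow whose backward trajectories reach infinity in finite time, and (\ref{qdef}) does not allow
enough singular values to account for this.

\begin{lem}
\label{lemflow}
There do not exist sequences $w_n \in \C$ and $s_n, \varepsilon_n \in \C \setminus \{ 0 \}$ such that
$\varepsilon_n \to 0$ and
\begin{equation}
\label{Vn}
V_n(\zeta) = \frac{F(w_n + s_n \zeta)}{s_n \varepsilon_n} \to e^\zeta
\end{equation}
locally uniformly in $\C$.
\end{lem}
\textit{Proof.} Suppose that such sequences exist. Write $\varepsilon_n = |\varepsilon_n| e^{it_n}$ with
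$|t_n| \leq \pi$. Replacing $w_n$ by $w_n - it_ns_n$ and $\varepsilon_n$ by $|\varepsilon_n|$ preserves (\ref{Vn}), and so it
may be assumed that $\varepsilon_n > 0$. Conjugating $G$ by the map $\zeta \mapsto w_n + s_n \zeta$ gives
$$
G_n(\zeta) = \zeta - \varepsilon_n V_n(\zeta) .
$$
By (\ref{qdef}), each singular value of $G_n$ either is a zero of $V_n$, and so is fixed by $G_n$, or belongs to a set
$S_n$ having at most $q$ elements. Let $J_n$ be the integer part of $3/(2\varepsilon_n)$. In what follows $n$ is large.

The first task is to find a domain to which Lemma \ref{lembranch} applies. For $0 \leq \mu \leq 5q$ and ${\rm Re} \, W > 0$
set
$$
\ell_\mu(W) = 2 \pi i \mu - \log W, \quad \Delta_\mu = \ell_\mu (D(2,1)),
$$
using the principal logarithm. Each $\Delta_\mu$ is a bounded simply connected domain, on which
${\rm Re} \, \zeta < 0$ and $| {\rm Im} \, \zeta - 2 \pi \mu | < \pi/6$. By (\ref{Vn}),
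$0 < |V_n| \leq 3$ at all points whose distance from one of the $\Delta_\mu$ is at most $1$. Induction on $j$ then gives
$$
|G_n^j(\zeta) - \zeta| \leq 3 j \varepsilon_n \leq 1 \quad \hbox{for} \quad \zeta \in \Delta_\mu, \quad
0 \leq j \leq \frac1{3 \varepsilon_n} .
$$
An orbit therefore needs more than $1/(3\varepsilon_n)$ steps to pass from one of the $\Delta_\mu$ to another.
Since $J_n \leq 3/(2 \varepsilon_n)$, the points $s, G_n(s), \ldots, G_n^{J_n}(s)$ can meet at most five of these domains, for any $s$.
There are $5q+1$ domains, and so one of them contains no point $G_n^j(s)$ with $s \in S_n$ and $0 \leq j \leq J_n$.
After passing to a subsequence, its index $\mu$ does not depend on $n$. Write $\Delta = \Delta_\mu$ and $\ell = \ell_\mu$.
Since $V_n$ has no zeros in $\Delta$, the hypotheses of Lemma \ref{lembranch} hold for $G_n$, $J_n$ and $\Delta$.

Next, let $Q$ be the rectangle given by $1/8 \leq {\rm Re} \, W \leq 3$, $|{\rm Im} \, W| \leq 1$. Uniformly on $Q$ we have
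$V_n(\ell(W)) \to 1/W$, and so $H_n = \ell^{-1} \circ G_n \circ \ell$ is defined on $Q$ and satisfies
$$
H_n(W) = W \exp \left( \varepsilon_n V_n(\ell(W)) \right) = W + \varepsilon_n (1+o(1)) .
$$
If $|W - 1/2| \leq 1/4$ and $0 \leq j \leq J_n$, then induction on $j$ shows that $H_n^j(W)$ lies in $Q$ and equals
$W + j \varepsilon_n + o(1)$, uniformly in $W$ and $j$. In particular,
$$
H_n^{J_n}(W) \to W + \frac32 \quad \hbox{uniformly for} \quad |W - 1/2| \leq 1/4 .
$$
By Rouch\'e's theorem, $H_n^{J_n}$ has an analytic inverse branch $K_n$ mapping $D(2,1/8)$ into $D(1/2,1/4)$, and
$K_n(W) \to W - 3/2$ uniformly. Thus $G_n^{J_n} \circ \ell \circ K_n = \ell$ on $D(2,1/8)$.

Now apply Lemma \ref{lembranch} with $\zeta = \ell(K_n(2))$. This gives a univalent function $\psi_n$ on $\Delta$ such that
$\Psi_n = \psi_n \circ \ell$ satisfies $G_n^{J_n} \circ \Psi_n = \ell$ on $D(2,1)$ and $\Psi_n(2) = \ell(K_n(2))$.
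By uniqueness of local inverses, $\Psi_n = \ell \circ K_n$ on $D(2,1/8)$, and so
\begin{equation}
\label{Psilim}
\Psi_n(W) \to \ell \left( W - \frac32 \right) \quad \hbox{uniformly on $D(2,1/8)$.}
\end{equation}
Hence $\Psi_n(2)$ and $\Psi_n'(2)$ are bounded. Since the $\Psi_n$ are univalent on $D(2,1)$, Koebe's distortion theorem shows that they are
locally uniformly bounded there, and a subsequence converges to a function $\Psi$ analytic on $D(2,1)$. But
(\ref{Psilim}) and the identity theorem give
$$
e^{-\Psi(W)} = W - \frac32 \quad \hbox{on $D(2,1)$,}
$$
which is absurd for $W = 3/2$.
\qed

A rescaling of the type introduced by Zalcman \cite{Za} converts Lemma \ref{lemflow} into an estimate.

\begin{lem}
\label{lemlogder}
There exist $\delta \in (0,1]$ and $A > 0$ with the following property. If $F$ is analytic and satisfies
$0 < |F| \leq \delta \rho$ on a disc $D(w,\rho)$, then $|F'(w)/F(w)| \leq A/\rho$.
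\end{lem}
\textit{Proof.} Write $R = F'/F$. If the assertion is false, there exist discs $D(z_n,\rho_n)$ on which $F$ is analytic with
$0 < |F| \leq \rho_n/n$, such that $\rho_n |R(z_n)| > n$. Choose $w_n$ to maximise
$(\rho_n/2 - |z-z_n|) |R(z)|$ over $|z-z_n| \leq \rho_n/2$. Denote the maximum by $M_n$, so that $M_n > n/2$, and set
$s_n = 1/R(w_n)$. Then $\rho_n/2 - |w_n-z_n| = M_n |s_n|$, and the choice of $w_n$ implies that
$$
|s_n R(w_n + s_n \zeta)| \leq \frac{M_n}{M_n - |\zeta|} \quad \hbox{for} \quad |\zeta| < M_n .
$$
Every limit function of $s_n R(w_n + s_n \zeta)$ is thus entire, bounded by $1$, and equal to $1$ at the origin. Hence
$s_n R(w_n + s_n \zeta) \to 1$ locally uniformly in $\C$, and integration yields
$$
\frac{F(w_n + s_n \zeta)}{F(w_n)} \to e^\zeta .
$$
This is (\ref{Vn}) with $\varepsilon_n = F(w_n)/s_n = F'(w_n) \neq 0$. Cauchy's estimate on $D(w_n,\rho_n/2)$ gives
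$|\varepsilon_n| \leq 2/n$, contradicting Lemma \ref{lemflow}.
\qed

\noindent
\textit{Proof of Proposition \ref{mainprop}.} Because $F^\#$ is bounded, there exists $\rho_0 > 0$ such that
$|F(w)| \leq 1$ implies $|F| \leq 2$ on $D(w,2\rho_0)$. Cauchy's estimate then gives $M > 0$, independent of $w$, with
$|F''| \leq M$ on $D(w,\rho_0)$. With $\delta$ and $A$ as in Lemma \ref{lemlogder}, fix $\rho$ satisfying
$$
0 < \rho \leq \min \{ \rho_0, 1, \delta/(2M) \} .
$$
Choose $r_2 > r_1+1$ such that $F$ has no zeros on $|z| = r_2$, and then $\sigma \in (0, \delta \rho/4]$ such that
$|F| > \sigma$ on this circle. Let
$$
U = \{ z : |z| > r_2, \, |F(z)| + |F'(z)| < \sigma \} .
$$
Then $U$ is open, and $|F| + |F'| = \sigma$ at every finite boundary point of $U$.

Let $w$ belong to the closure $\overline U$ of $U$ in $\C$. On $D(w,\rho)$ we have
$$
|F'| \leq \sigma + M \rho \leq \frac{3 \delta}4 < 1, \quad |F| \leq \sigma + \frac{3 \delta \rho}4 \leq \delta \rho ,
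$$
and so $F$ has no zeros in $D(w,\rho)$, by (\ref{Fshare}). Let $d(w)$ be the distance from $w$ to $\partial U$, which is at most $|w|$.
If $d(w) \geq \rho$ then $0 < |F| < \sigma \leq \delta d(w)$ on $D(w,d(w))$. Applying Lemma \ref{lemlogder} to the larger of these two
discs gives
\begin{equation}
\label{grad}
\left| \frac{F'(w)}{F(w)} \right| \leq \frac{A}{\max \{ \rho, d(w) \}} \leq \frac{2A}{\rho + d(w)}
\qquad (w \in \overline U).
\end{equation}

Now let $z \in U$, and let $z^*$ be a point of $\partial U$ nearest to $z$. On the segment from $z$ to $z^*$ we have
$d(w) = |w-z^*|$. Using (\ref{grad}) first at $z^*$, and then integrating it along this segment, leads to
$$
\sigma = |F(z^*)| + |F'(z^*)| \leq \left( 1 + \frac{A}{\rho} \right) |F(z^*)|
\leq \left( 1 + \frac{A}{\rho} \right) \left( 1 + \frac{|z|}{\rho} \right)^{2A} |F(z)| .
$$
Since $|F| + |F'| \geq \sigma$ at all points of $|z| > r_2$ outside $U$, the first assertion holds with $N = 2A+1$. It may be
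written in the form
$$
\frac1{|F(z)|} \leq |z|^N \left( 1 + \left| \frac{F'(z)}{F(z)} \right| \right) ,
$$
and the second assertion follows because $F$ has finite order.
\qed

\section{The case of a rational function}\label{rational}

Suppose finally that $f$ is non-constant and rational, and shares $a \neq 0$ and $b$ with $f'$ on the whole plane.

Assume first that $f(\infty)$ is finite. Then $f$ has a pole in $\C$, so that $G(z) = z - (f(z)-a)/a$ has degree at least $2$.
Moreover, $G(z) = z + O(1)$ as $z \to \infty$, which makes $\infty$ a fixed point of multiplier $1$. But each critical point of $G$
either is a pole, or satisfies $f'=a$ and so is a finite fixed point of $G$. This contradicts Lemma \ref{lemFatou}.

Hence $f$ has a pole at $\infty$, of multiplicity $n$ say, and $f'(z)/f(z) \sim n/z$ as $z \to \infty$. If $b \neq 0$ then
$\phi = (f'-f)/((f-a)(f-b))$ has no poles in $\C$ and vanishes at $\infty$. This gives $f' \equiv f$, which is impossible.
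If $b=0$ then $g = f/f'$ has no poles in $\C$, so that $g(z) = (z-z_0)/n$ and $f(z) = c(z-z_0)^n$ for some constants $z_0$ and $c \neq 0$.
Here $n \geq 2$, since $0$ is shared. Thus $f$ has at least two distinct $a$-points, at each of which the linear function $g$ takes the
value $1$. This contradiction completes the proof of Theorem \ref{thm1}.
\qed

\end{document}
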